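\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\EXP}{\textsf{EXPTIME}}
\newcommand{\Inf}{\mathsf{Inf}}
\newcommand{\Sup}{\mathsf{Sup}}
\newcommand{\LimInf}{\mathsf{LimInf}}
\newcommand{\LimSup}{\mathsf{LimSup}}
\newcommand{\Avg}{\mathsf{Avg}}
\newcommand{\DS}{\mathsf{DS}}
\newcommand{\Val}{\mathbf{Val}}
\newcommand{\G}{\mathcal{G}}

\title{Quantitative Sabotage Games under Forced Moves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a quantitative sabotage game, Runner walks forever in a directed graph while
Saboteur moves a budget between its edges, one unit per round. Brihaye,
Geeraerts, Haddad, Monmege, P\'erez and Renault proved that the threshold problem
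for these games is \EXP-complete for the supremum, limit superior, average and
discounted-sum costs, and is in \EXP{} for the infimum and limit inferior. We give
a simpler proof of their theorem. The lower bounds, originally obtained through a
chain of reductions and an extended game model, all follow from one graph that
simulates an alternating Turing machine. In this graph Saboteur must answer a
threat in every round of the simulation, so he has no time to tamper with the tape.
\end{abstract}

\section{Introduction}

Games on graphs are a standard model for a system facing a hostile environment.
In the \emph{sabotage games} of van Benthem~\cite{vB}, the environment attacks the
graph itself: Runner tries to reach a target, and Saboteur deletes an edge after
each of his steps. Such a game is over after polynomially many rounds, and deciding
its winner is \textsf{PSPACE}-complete~\cite{LR}.

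To model failures that get repaired, Brihaye \emph{et al.}~\cite{BGHMPR} introduced
\emph{quantitative sabotage games} (QSGs). There, Saboteur owns a budget, which he
spreads over the edges and gradually rearranges. Runner walks forever and pays, at
each step, the amount lying on the edge he takes. The main theorem
of~\cite{BGHMPR} states that comparing the value of a QSG with a threshold is
\EXP-complete for most of the usual cost functions.

Two difficulties arise in proving the lower bound. First, Saboteur may send a unit
of budget anywhere, so he can block the edges of a simulation or alter the data it
stores. Second, for costs that depend only on the long run, making Runner pay once
is of no use. The aim of this paper is to overcome both with one small construction.

\paragraph{Related Works \& Contributions.}
The proof in~\cite{BGHMPR}, the only earlier one we know, starts from the
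alternating Boolean formula game of Stockmeyer and Chandra~\cite{SC}. It reduces
this game to QSGs extended with safe edges and final vertices, using four vertices
per variable, two consistency gadgets, and gadgets for initialisation, assignments
and clauses. A second reduction removes the two extensions, which settles the
supremum and the discounted sum. A third, with two more gadgets and a larger
budget, reaches the limit superior, from which the average is derived.

We start from alternating Turing machines, written in a convenient normal form, and
build a single ordinary QSG that serves for all these cost functions. In every
round of the simulation, Runner threatens to escape and Saboteur must spend his
move on stopping him. Hence no edge needs protection. One vertex of out-degree two
both checks a read operation and allows a write operation. One counting argument
(Lemma~\ref{lem:hub}) enforces consistency, assignments and initialisation. Every
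escape leads back to the start, so the long-run costs need no separate reduction.

Several ingredients come from earlier work. From~\cite{BGHMPR} we take the upper
bound argument, the storage of truth values as budget, the use of two outgoing
edges to detect a unit of budget, and the wide path that gives Saboteur time to
reset the game. Escapes and reset mechanisms appear in the hardness proofs for cops
and robbers by Goldstein and Reingold~\cite{GR}, Mamino~\cite{Mam} and
Kinnersley~\cite{Kin}. Kinnersley also forces moves by threats, and our test
vertices play the part of his restriction vertices. Raju, Bakirtzis and
Topcu~\cite{RBT} simulate alternating machines in a different sabotage game, in
which Runner has imperfect information.

\section{Quantitative sabotage games}

We recall the model of~\cite{BGHMPR}, speaking of units of budget as \emph{pebbles}.

\paragraph{Cost functions.}
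For a bounded sequence $u=(u_i)_{i\ge0}$ of natural numbers, $\Inf(u)$, $\Sup(u)$,
$\LimInf(u)$ and $\LimSup(u)$ are its infimum, supremum, limit inferior and limit
superior. We also set
\[
\Avg(u)=\liminf_{m\to\infty}\frac1m\sum_{i<m}u_i,
\qquad
\DS_\lambda(u)=\sum_{i\ge0}\lambda^iu_i\quad(0<\lambda<1).
\]

\paragraph{Syntax.}
A QSG is a tuple $\G=(V,E,B,v_I,\delta_I,f)$. Here $(V,E)$ is a finite directed
graph in which every vertex has a successor, $B\in\mathbb N$ is the budget, $v_I$
is a vertex, $\delta_I$ is a distribution and $f$ is a cost function. A
\emph{distribution} is a map $\delta\colon E\to\mathbb N$ with
$\sum_e\delta(e)\le B$. Thus each of the $B$ pebbles lies on an edge or in a reserve.

\paragraph{Semantics.}
We write $\delta\triangleright\delta'$ if $\delta'$ is obtained from $\delta$ by
moving at most one pebble, possibly to or from the reserve. The game starts in the
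\emph{configuration} $(v_I,\delta_I)$ and lasts infinitely many \emph{rounds}. In a
round starting from $(v,\delta)$, Runner crosses an edge $(v,v')$ and pays
$\delta(v,v')$. Saboteur then picks $\delta'$ with $\delta\triangleright\delta'$,
and the next round starts from $(v',\delta')$. Both players see the whole history.
The cost of the play is $f$ applied to the sequence of payments.

An edge, or a set of edges, is \emph{free} if it carries no pebble. Runner is
\emph{hit} when he crosses an edge that is not free.

\paragraph{Values and determinacy.}
The value $\Val(\G)$ is the infimum, over the strategies of Runner, of the supremum,
over the strategies of Saboteur, of the cost of the resulting play. The two can be
exchanged, because the finite games into which we encode QSGs below are determined.

\paragraph{Example.}
Let $B\ge2$, and suppose that Runner steps onto a vertex with exactly two outgoing
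edges. If both are free, one is still free after Saboteur's move. If one carries a
pebble, Saboteur can cover the other, and Runner is hit in the next round. So
entering this vertex tests whether a pebble was placed there \emph{beforehand}.

\section{Solving quantitative sabotage games}

The \textsc{Threshold problem} for a cost function $f$ asks, given a QSG $\G$ with
cost function $f$ and a rational $T\ge0$, whether $\Val(\G)\le T$. Numbers are
written in binary. The discount factor is rational. It is fixed when we write
$\DS_\lambda$, and part of the input when we write $\DS$.

\begin{theorem}[Brihaye \emph{et al.}~\cite{BGHMPR}]\label{thm:main}
The threshold problem is \EXP-complete for each of $\Sup$, $\LimSup$, $\Avg$, $\DS$
and $\DS_\lambda$. It belongs to \EXP{} for $\Inf$ and $\LimInf$.
\end{theorem}

For membership, we unfold $\G$ into a finite weighted game. Runner moves from
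$(v,\delta)$ to $(e,\delta)$, where $e=(v,v')\in E$, and Saboteur moves from there
to any $(v',\delta')$ with $\delta\triangleright\delta'$. Both moves have weight
$\delta(e)$. Every payment is thus repeated, which affects none of the five
undiscounted costs. This game has at most $(|V|+|E|)(B+1)^{|E|}$ vertices and
weights at most $B$, and both numbers are at most exponential in the input length.

Call a move cheap if its weight is at most $T$. For $\Inf$, $\Sup$, $\LimInf$ and
$\LimSup$, we have $\Val(\G)\le T$ exactly when Runner can ensure that,
respectively, some move, every move, infinitely many moves, or all but finitely
many moves are cheap. These reachability, safety, B\"uchi and co-B\"uchi games are
determined, and solvable in time polynomial in their size~\cite{GTW}. Mean-payoff
games are determined~\cite{EM}, and their values are computable in time polynomial
in their size and their largest weight~\cite{ZP}, which covers $\Avg$. The
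discounted sum is handled by the usual value iteration, detailed in
Appendix~\ref{app:ds}.

We now prove hardness. It will hold with $T=0$, with $B$ in unary, and with any
initial distribution, in particular the empty one.

\paragraph{Read--write games.}
We first put alternating machines in a suitable form. A \emph{read--write game} has
a finite set $Q$ of states, $n\ge1$ bits, an initial position
$(q_I,x^I)\in Q\times\{0,1\}^n$, and a set of \emph{instructions}
\[
\tau=(q,i,a,W,q'),\qquad q\ne q'\text{ in }Q,\quad 1\le i\le n,\quad
a\in\{0,1\},\quad \emptyset\ne W\subseteq\{0,1\}.
\]
The instruction $\tau$ has \emph{source} $q$, and is \emph{applicable} in the
positions $(q,x)$ with $x_i=a$. In each step, Runner chooses an applicable
instruction, Saboteur chooses $b\in W$, and the position becomes $(q',x[i:=b])$.
Saboteur wins if no instruction is applicable, and Runner wins all infinite plays.

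This is a reachability game with $|Q|2^n$ positions. So from each position, either
Saboteur can win within $|Q|2^n$ steps, or Runner wins. In the second case some
applicable instruction leads only to positions from which Runner still wins.

\begin{lemma}\label{lem:rw}
Deciding whether Runner wins a read--write game is \EXP-hard.
\end{lemma}

\begin{proof}
Alternating polynomial space equals \EXP~\cite{CKS}. Given a language in \EXP, we
can therefore take a one-tape, polynomial-space alternating machine for its
complement. We make the following standard assumptions. The tape alphabet is
$\{0,1\}$, and the input is encoded on the $n$ cells that the machine may use. An
existential state $p$ only chooses between two next states $p_0$ and $p_1$, leaving
tape and head unchanged. Accepting states are universal states without transitions,
and rejection is replaced by looping forever. The machine then accepts exactly when
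the existential player can force a configuration without successors.

Let the bits be the tape, and let the states be the pairs $(p,i)$ of a machine
state and a head position. A transition that leaves a universal state $p$, reads
$a$, writes $b$, shifts the head by $d$ and enters $p'$ gives the instructions
\[
\bigl((p,i),\,i,\,a,\,\{b\},\,(p',i+d)\bigr)\qquad(1\le i,\,i+d\le n).
\]
For an existential state $p$ and all $i$ and $a$, we add a state $(p,i,a)$ and the
instructions
\[
\bigl((p,i),\,i,\,a,\,\{0,1\},\,(p,i,a)\bigr),\qquad
\bigl((p,i,a),\,i,\,b,\,\{a\},\,(p_b,i)\bigr)\quad(b=0,1).
\]
In these two steps Runner has no choice: Saboteur writes a bit $b$ on the scanned
cell, and then $b$ is read and the old symbol is restored. Finally, to ensure
$q\ne q'$, we record in the state the parity of the number of steps. From the
initial configuration of the machine, Saboteur wins if and only if it accepts.
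\end{proof}

\paragraph{The arena.}
Fix a read--write game, and let $B=n+1$. The graph of the QSG consists of the
following parts (see Figure~\ref{fig:arena}).
\begin{itemize}
\item A \emph{corridor} of layers $L_1,\dots,L_{n+2}$, each of $B+1$ vertices, with
all edges from each layer to the next. The initial vertex is in $L_1$. An edge that
enters $L_1$ is called an \emph{exit}. The target of an exit within $L_1$ does not
matter.
\item For each bit $j$, two \emph{literals} $\ell_{j,0}$ and $\ell_{j,1}$, each
with two exits.
\item For each bit $j$, two \emph{test vertices} $c_j$ and $c'_j$, each with edges
to $\ell_{j,0}$ and $\ell_{j,1}$.
\item For each instruction $\tau=(q,i,a,W,q')$, a \emph{read vertex} $r_\tau$, with
edges to $\ell_{i,1-a}$ and to a new vertex $h_\tau$.
\end{itemize}
The vertices $h_\tau$ and the vertices of $L_{n+2}$ are the \emph{hubs}. Each hub
has a state and \emph{requires} some literals. For $\tau$ as above, $h_\tau$ has
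state $q'$. It requires $\ell_{i,b}$ if $W=\{b\}$, and nothing if $W=\{0,1\}$. A
hub in $L_{n+2}$ has state $q_I$ and requires $\ell_{j,x^I_j}$ for every $j$. The
remaining edges are as follows.
\begin{itemize}
\item Each hub has one exit, and edges to all test vertices, to the literals it
requires, and to every $r_\tau$ such that its state is the source of $\tau$.
\end{itemize}
This graph can be built in polynomial time, and every vertex has a successor.

\begin{figure}[tbp]
\centering
\begin{tikzpicture}[>=stealth,
  v/.style={draw,rounded corners,minimum size=7mm},
  peb/.style={circle,fill,inner sep=2pt}]
\node[v] (h)  at (0,0)      {$h$};
\node[v] (r)  at (3,0)      {$r_\tau$};
\node[v] (g)  at (6,0)      {$h_\tau$};
\node[v] (c)  at (1.5,-1.2) {$c_i$};
\node[v] (l0) at (0,-2.4)   {$\ell_{i,0}$};
\node[v] (l1) at (3,-2.4)   {$\ell_{i,1}$};
\draw[->] (h) -- (r);  \draw[->] (r) -- (g);
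\draw[->] (h) -- (c);  \draw[->] (g) -- (c);
\draw[->] (c) -- (l0); \draw[->] (c) -- (l1);
\draw[->] (r) -- (l1); \draw[->] (g) -- (l1);
\draw[->,dashed] (h)  -- node[peb,pos=0.4]{} (0,1.2);
\draw[->,dashed] (g)  -- (6,1.2);
\draw[->,dashed] (l0) -- node[peb,pos=0.4]{} (-0.6,-3.6);
\draw[->,dashed] (l0) -- (0.6,-3.6);
\draw[->,dashed] (l1) -- (2.4,-3.6);
\draw[->,dashed] (l1) -- (3.6,-3.6);
\end{tikzpicture}
\caption{The instruction $\tau=(q,i,0,\{1\},q')$, offered at a hub $h$ with state
$q$. Dashed edges are exits, and the two pebbles are placed as when $x_i=0$. The
vertex $c'_i$, the other bits and the corridor are not drawn.}
\label{fig:arena}
\end{figure}

A literal is \emph{guarded} if one of its exits carries a pebble. A distribution
\emph{encodes $x\in\{0,1\}^n$ at a hub $h$} if it has one pebble on the exit of
$h$, it has one pebble on an exit of $\ell_{j,x_j}$ for each $j$, and every literal
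required by $h$ is guarded. These $n+1$ pebbles are the whole budget. So the last
condition means that $x=x^I$ if $h\in L_{n+2}$, and that $x_i\in W$ if $h=h_\tau$.

\paragraph{Escapes.}
Let $e$ be an edge leaving $v$ that is an exit, or leads to a literal or a test
vertex. The edges of all paths that begin with $e$ and stop on first reaching $L_1$
form the \emph{branch} of $e$, which we call a branch \emph{at} $v$. It has one,
three or seven edges, respectively. We say that $v$ is \emph{sealed} if no branch
at $v$ is free.

\begin{lemma}\label{lem:escape}
If a round starts on an unsealed vertex, Runner can \emph{escape}, that is, reach
$L_1$ without being hit.
\end{lemma}

\begin{proof}
He crosses the first edge of a free branch. Unless this was an exit, he now stands
on a vertex with two disjoint free branches, both smaller than the previous one.
One of them is still free after Saboteur's move, and Runner repeats.
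\end{proof}

\begin{lemma}\label{lem:hub}
If a hub $h$ is sealed, then the distribution encodes some $x$ at $h$.
\end{lemma}

\begin{proof}
The exit of $h$ and the branches of $(h,c_1),\dots,(h,c_n)$ are $n+1$ disjoint
sets, none of them free. So each contains exactly one pebble, and there is no
pebble elsewhere. The same holds with $c'_1,\dots,c'_n$. Hence the pebble in the
branch of $(h,c_j)$ also lies in the branch of $(h,c'_j)$. It is therefore on an
exit of $\ell_{j,0}$ or $\ell_{j,1}$, and this defines $x_j$. Finally, if $h$
requires a literal $\ell$, then the edge $(h,\ell)$ is free and its branch is not,
so $\ell$ is guarded.
\end{proof}

\paragraph{The simulation.}
We now transfer the strategies of both players.

\begin{lemma}\label{lem:runner}
If Runner wins the read--write game, then he can avoid ever being hit, whatever the
initial distribution.
\end{lemma}

\begin{proof}
From $L_1$, Runner follows free edges to $L_{n+2}$, which is possible because he
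has $B+1$ edges to choose from in each round. From then on, whenever a round starts
on an unsealed hub or read vertex, he escapes by Lemma~\ref{lem:escape} and begins
again. As long as this does not happen, he maintains the following invariant at
each hub.
\begin{quote}
The current hub $h$ has state $q$, the distribution encodes $x$ at $h$, and Runner
wins the read--write game from $(q,x)$.
\end{quote}
By Lemma~\ref{lem:hub}, this holds at the first hub, with $(q,x)=(q_I,x^I)$.

Assume that it holds at $h$. Runner picks an applicable instruction
$\tau=(q,i,a,W,q')$ that leads only to positions from which he wins. All pebbles
are on exits, so he crosses $(h,r_\tau)$ without being hit. As $x_i=a$, the branch
of $(r_\tau,\ell_{i,1-a})$ is free. To seal $r_\tau$, Saboteur must move a pebble
into that branch.

The edge $(r_\tau,h_\tau)$ is thus still free, and Runner crosses it. The exit of
$h_\tau$ is free too, since $q'\ne q$ implies $h_\tau\ne h$. To seal $h_\tau$,
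Saboteur must move a pebble onto that exit. By Lemma~\ref{lem:hub}, the
distribution then encodes some $x'$ at $h_\tau$, with $x'_i\in W$. Neither of
Saboteur's two moves has put a pebble on an exit of a literal of a bit $j\ne i$.
So $x'_j=x_j$ for all $j\ne i$, and the invariant holds at $h_\tau$.
\end{proof}

\begin{lemma}\label{lem:saboteur}
If Saboteur wins the read--write game, then there is a number $K$ such that, from
every configuration, he can force a hit within $K$ rounds.
\end{lemma}

\begin{proof}
Saboteur plays in three phases, and stops as soon as Runner is hit.

\emph{Driving Runner to $L_1$.} Whenever Runner arrives at some $r_\tau$, Saboteur
puts a pebble on $(r_\tau,h_\tau)$. Without these edges and the exits, the graph is
acyclic. So within $|V|+1$ rounds Runner is hit or stands in $L_1$.

\emph{Writing the input.} Runner now takes $n+1$ rounds to reach a hub
$h\in L_{n+2}$. In the $j$th of them, for $j\le n$, Saboteur moves the $j$th pebble
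to an exit of $\ell_{j,x^I_j}$. In the last one, he moves the last pebble to the
exit of $h$. The distribution then encodes $x^I$ at $h$.

\emph{Simulating.} Suppose that a round starts on a hub $h$ with state $q$, and
that the distribution encodes $x$ at $h$. Call the pebble on the exit of $h$ the
\emph{spare}. Saboteur has two traps.
\begin{enumerate}
\item[(a)] If Runner steps onto a guarded literal, Saboteur covers its other exit
with any other pebble. Runner is hit in the next round.
\item[(b)] If Runner steps from $h$ onto a vertex with two outgoing edges, one of
which leads to a guarded literal, Saboteur moves the spare to the other edge.
Runner is then hit or falls into~(a).
\end{enumerate}
Consider the moves from $h$. Taking the exit is a hit, and the required literals
fall under~(a). The test vertices fall under~(b), and so does $r_\tau$ if
$\tau=(q,i,a,W,q')$ has $x_i=1-a$. So Runner is hit within three rounds, unless he
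moves to $r_\tau$ for an instruction $\tau=(q,i,a,W,q')$ applicable in $(q,x)$.

In that case Saboteur moves the spare to an exit of $\ell_{i,1-a}$. Both literals
of bit $i$ are now guarded. If Runner goes to $\ell_{i,1-a}$, he falls into~(a). If
he goes to $h_\tau$, Saboteur takes the bit $b\in W$ prescribed by his winning
strategy, and moves the pebble guarding $\ell_{i,1-b}$ to the exit of $h_\tau$. The
distribution now encodes $x[i:=b]$ at $h_\tau$, so these two rounds have simulated
one step of the read--write game.

After at most $|Q|2^n$ steps no instruction is applicable, and Runner is hit. We
can take $K=|V|+n+2|Q|2^n+5$.
\end{proof}

\begin{proof}[Proof of hardness in Theorem~\ref{thm:main}]
If Runner wins the read--write game, then by Lemma~\ref{lem:runner} he can make
every payment $0$, and the value is $0$ for every cost function. Otherwise,
Saboteur restarts the strategy of Lemma~\ref{lem:saboteur} after each hit. Any $K$
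consecutive payments then include one that is at least $1$, so the sequence $u$ of
payments satisfies
\[
\Sup(u)\ge\LimSup(u)\ge1,\qquad \Avg(u)\ge1/K,\qquad \DS_\lambda(u)\ge\lambda^{K}.
\]
For each of these cost functions, $\Val(\G)\le0$ thus holds if and only if Runner
wins the read--write game, which is \EXP-hard to decide by Lemma~\ref{lem:rw}. For
$\DS$, take $\lambda=1/2$.
\end{proof}

\section{Conclusion}

All the lower bounds of Theorem~\ref{thm:main} come from one gap: it is \EXP-hard
to tell a QSG in which Runner need never pay from one in which he can be made to
pay at bounded intervals. The same construction works when Saboteur may move
several pebbles per round (Appendix~\ref{app:k}). It gives no lower bound for
$\Inf$ and $\LimInf$, since Runner pays nothing in the corridor. For these two cost
functions, as in~\cite{BGHMPR}, only the upper bound is claimed.

\appendix

\section{Membership for the discounted sum}\label{app:ds}

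Write $\lambda=\alpha/\beta$ and $T=\gamma/\eta$ in lowest terms, and let $M$ be
the number of configurations. On real vectors $y$ indexed by configurations, define
\[
F(y)(v,\delta)=\min_{(v,v')\in E}\ \max_{\delta\triangleright\delta'}\
\bigl(\delta(v,v')+\lambda\,y(v',\delta')\bigr).
\]
This map is a $\lambda$-contraction for the maximum norm. Discounted games are
determined, and the vector $y^*$ of their values is the unique fixed point of
$F$~\cite{Sha,ZP}.

Choosing an optimal move for each player at each configuration gives
$y^*=w+\lambda Py^*$, where $w$ is an integer vector and $P$ is a $0/1$ matrix with
one $1$ in each row. The integer matrix $\beta I-\alpha P$ is invertible, and the
absolute values in each of its rows sum to at most $2\beta$. By Cramer's rule, the
entries of $y^*$ are rationals with denominator at most $(2\beta)^M$. Hence either
$\Val(\G)\le T$ or $\Val(\G)\ge T+\varepsilon$, where
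$\varepsilon=1/(\eta(2\beta)^M)$.

Since $\lambda\le1-1/\beta$, we have
\[
\|F^t(0)-y^*\|_\infty\le\frac{\lambda^tB}{1-\lambda}\le\beta B\exp(-t/\beta).
\]
This is below $\varepsilon/2$ for some $t$ polynomial in $\beta$, $M$ and the input
length. For this $t$, we have $\Val(\G)\le T$ if and only if
$F^t(0)(v_I,\delta_I)<T+\varepsilon/2$. The entries of the iterates are at most
$\beta B$, and their denominators divide $\beta^t$. As $\beta$ and $M$ are at most
exponential in the input length, the exact computation takes exponential time.

\section{Moving several pebbles per round}\label{app:k}

It is noted in~\cite{BGHMPR} that the results persist if Saboteur may move $k$
pebbles per round, for any fixed $k\ge1$. Our proof adapts as follows, and the
upper bounds are unchanged.

Take $B=n+k$, still with $n+2$ layers of $B+1$ vertices. Give $k-1$ additional
exits to every literal, test vertex, read vertex and hub. An encoding at $h$ now
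has one spare on each of the $k$ exits of $h$. Literals and test vertices have
$k+1$ disjoint branches, which gives Lemma~\ref{lem:escape}. In
Lemma~\ref{lem:hub}, we count $n+k$ disjoint sets. In Lemma~\ref{lem:runner},
Runner finds $k$ disjoint free branches at $r_\tau$, and then $k$ free exits at
$h_\tau$, so sealing each of these vertices takes all $k$ moves of Saboteur. In
Lemma~\ref{lem:saboteur}, from the arrival at $L_{n+2}$ onwards, Saboteur plays as
before, and uses his $k-1$ additional pebbles and moves to cover the additional
exits of the vertex that Runner has just entered.

\end{document}
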